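\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\dc}{\partial^{\mathsf c}}

\begin{document}

\title[A short proof of the tail classification for CTMCs]{A short proof of the tail classification for limit distributions of continuous time Markov chains}
\author{Claude}
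\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Hansen and Wiuf classified the tails of stationary distributions and quasi-stationary distributions (QSDs) of continuous-time Markov chains on the non-negative integers with bounded jumps and asymptotic power law rates. We give a short proof of both of their classification theorems. It rests on one identity, which converts the sign of the generator on a test function into a bound on the tail. No ergodicity or moment condition is used, and the chain may explode. The proof also replaces several pairs of upper and lower bounds by the exact decay rate. The original statements need four corrections. We show by counterexample that each is necessary and prove the corrected assertions. All other assertions are obtained as stated or in a stronger form.
\end{abstract}

\maketitle

\section{Introduction}

Molecule counts in a reaction network and sizes of populations are often modelled by continuous-time Markov chains (CTMCs) on $\N_0$. If the population persists, its long-run behaviour is described by a stationary distribution. If it dies out, one looks instead at a quasi-stationary distribution (QSD). Following \cite{XHW}, we call both \emph{limit distributions}. Closed formulae are rare once the chain can jump by more than one step, so it is useful to read off the decay of the tail from the transition rates.

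Xu, Hansen and Wiuf \cite[Theorems 4.1 and 4.3]{XHW} did this for chains with finitely many jump sizes and asymptotic power law rates. They found three regimes: super-exponential, exponential and sub-exponential. Their proof starts from the flux-balance equation \cite{Kelly}. In each regime it derives one recursion for a lower bound and another for an upper bound, either for the tail or for a weighted tail. This involves a reduction of the state space, expansions of the coefficients of the flux-balance equation, and combinatorial identities among those coefficients. We know of no other proof. The later papers \cite{HWX,WXH} develop recursions for computing limit distributions of such chains.

Our proof follows a different quantity. To a limit distribution $\mu$ and an increasing function $f$ we attach a number $\Phi_f(x)\ge0$, the rate at which jumps overshoot the level $x$, measured on the scale $f$. It involves only the values of $\mu$ near $x$, and it satisfies the first order equation
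\[
\Phi_f(x)-\Phi_f(x-1)=\mu(x)Lf(x)+\theta\,\bigl(f(x)-f(x-1)\bigr)\,\mu([x,\infty)).
\]
Here $L$ is the generator and $\theta$ is the absorption rate, which is zero for a stationary distribution. In the stationary case $\Phi_f$ therefore increases where $Lf\ge0$ and decreases where $Lf\le0$. The first fact bounds $\mu$ from below and the second bounds it from above. What remains is to find the sign of $Lf$ for a few elementary functions, and one expansion serves for both bounds. Since $\Phi_f(x)$ is a finite sum, questions of integrability and explosion do not arise.

The resulting statements, Theorems~\ref{th-Q} and \ref{th-S}, are sharper than the original ones. They give the exact leading term of the logarithm of the tail in the super-exponential, exponential and stretched exponential regimes of a stationary distribution, and the exact power in the power law regime. They also show that some items of \cite{XHW} are false as printed. Section~\ref{sec-tails} compares the statements item by item and gives the counterexamples. All references to \cite{XHW} are to its arXiv text.

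Test functions are a standard tool for stationary tails of recurrent chains, and they have been used for lower as well as upper bounds \cite{MP,AI,BGT,BM}. The quantity $\Phi_f(x)$ is the error made by truncating $f$ at $f(x)$, a device familiar from \cite{BGT,GZ}. The displayed equation is a form of Green's formula, and for linear $f$ it is a stationary analogue of Tanaka's formula. The summed flux identities in \cite[Sections 6 and 7]{XHW} are close to the special case $f(x)-f(x-1)=x^{-R}$, which we use in Lemma~\ref{le-drift}. Exponential test functions are suggested by the WKB method \cite{AM}. For positive recurrent chains, the power law exponent goes back to Menshikov and Popov \cite{MP}, and Denisov, Korshunov and Wachtel \cite{DKW} obtained exact asymptotics by constructing a harmonic function. Their result is applied in \cite[Appendix C]{XHW} under an extra drift condition. Our contribution is to see that monotonicity of $\Phi_f$ makes test functions work without recurrence, and for QSDs too.

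\section{Preliminaries}

\subsection{Sets and functions}
We write $f\lesssim g$ if $f(x)\le Cg(x)$ for all large $x$, and $f\asymp g$ if $f\lesssim g\lesssim f$. We write $f\sim g$ if $f/g\to1$. The constant $C>0$ may change from line to line. Put $\nabla f(x)=f(x)-f(x-1)$. The tail of a probability distribution $\mu$ on $\N_0$ is $T_\mu(x)=\sum_{y\ge x}\mu(y)$.

\subsection{Markov chains}
Let $Y_t$ be the minimal CTMC on $\cY\subseteq\N_0$ with finite transition rates $q(x,y)$, $x\ne y$. Rates and measures are extended by zero outside $\cY$. Let $\Omega$ be the set of jump sizes that have positive rate at some state, and let $\Omega_+$ and $\Omega_-$ be its positive and negative parts. We assume throughout that $\Omega$ is finite, and put
\[
K=\max_{\om\in\Omega}|\om|,\qquad q_\om(x)=q(x,x+\om),\qquad Lf(x)=\sum_{\om\in\Omega}q_\om(x)\bigl(f(x+\om)-f(x)\bigr).
\]
Statements about $q_\om(x)$ and $Lf(x)$ always refer to $x\in\cY$.

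Let $\partial\subsetneq\cY$ be a finite closed set, possibly empty, that lies to the left of $\dc=\cY\setminus\partial$. If $\partial=\varnothing$, a \emph{stationary distribution} is a probability distribution $\pi$ solving the master equation
\begin{equation}\label{eq-master}
\sum_{y\ne x}\pi(y)q(y,x)=\pi(x)\sum_{y\ne x}q(x,y),\qquad x\in\cY.
\end{equation}
The chain is allowed to explode. If $\partial\ne\varnothing$, it is understood that $\partial$ can be reached from $\dc$, and $\tau$ denotes the hitting time of $\partial$. A \emph{QSD} is a probability distribution $\nu$ on $\dc$ such that $\bP_\nu(Y_t=y\mid\tau>t)=\nu(y)$ for all $y\in\dc$ and $t\ge0$. Its absorption rate is
\[
\theta_\nu=\sum_{z\in\dc}\sum_{y\in\partial}\nu(z)q(z,y).
\]

\section{Identities for limit distributions}

From now on $\mu$ is either a stationary distribution, with $\theta=0$, or a QSD, with $\theta=\theta_\nu$. We write $T=T_\mu$. The upward and downward fluxes across the cut just below $x$ are
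\[
U(x)=\sum_{y<x\le z}\mu(y)q(y,z),\qquad D(x)=\sum_{y<x\le z}\mu(z)q(z,y).
\]
These sums are finite. We first recall the flux-balance equation \cite{Kelly,XHW}, with its proof.

\begin{proposition}\label{pr-flux}
For every $x$ to the right of $\partial$,
\begin{equation}\label{eq-flux}
D(x)=U(x)+\theta T(x).
\end{equation}
\end{proposition}

\begin{proof}
Let $B=\{y\in\cY\colon y<x\}$. In the stationary case, sum \eqref{eq-master} over $B$. For a QSD, put $s(t)=\bP_\mu(\tau>t)$. Then $\bP_\mu(Y_t=y)=s(t)\mu(y)$ on $\dc$, and $\bP_\mu(Y_t\in B)=1-s(t)T(x)$. Kolmogorov's forward equations, summed over the finite set $B$, give
\[
(1-s(t))\,T(x)=(D(x)-U(x))\int_0^ts(u)\,\mathrm du .
\]
At $x=\min\dc$ this reads $1-s(t)=\theta\int_0^ts(u)\,\mathrm du$. Substituting back gives \eqref{eq-flux}.
\end{proof}

For a function $f$ defined for large arguments, let
\[
\Phi_f(x)=\sum_{y\le x<z}\Bigl[\mu(y)q(y,z)\bigl(f(z)-f(x)\bigr)+\mu(z)q(z,y)\bigl(f(x)-f(y)\bigr)\Bigr].
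\]
For example, a birth-death process has $\Phi_f(x)=\mu(x)q(x,x+1)\nabla f(x+1)$.

\begin{theorem}\label{th-id}
For all large $x$,
\begin{equation}\label{eq-id}
\nabla\Phi_f(x)=\mu(x)Lf(x)+\theta\,\nabla f(x)\,T(x).
\end{equation}
\end{theorem}

\begin{proof}
In $\Phi_f(x)-\Phi_f(x-1)$, the flow $\mu(u)q(u,u')$ of a jump $u\to u'$ has coefficient
\[
\begin{array}{ll@{\qquad\quad}ll}
-\nabla f(x)&\text{if }u<x\le u',& f(u')-f(x)&\text{if }u=x<u',\\[2pt]
\phantom{-}\nabla f(x)&\text{if }u'<x<u,& f(u')-f(x)+\nabla f(x)&\text{if }u'<x=u,
\end{array}
\]
and coefficient zero otherwise. The total is $\mu(x)Lf(x)+\nabla f(x)(D(x)-U(x))$. Now apply \eqref{eq-flux}.
\end{proof}

\section{Asymptotic tails of limit distributions}\label{sec-tails}

The assumptions are those of \cite{XHW}.

\medskip
\noindent$(\mathbf{A1})$ $\Omega$ is finite.

\smallskip
\noindent$(\mathbf{A2})$ $\cY$ is unbounded, and $q_\om(x)=a_\om x^{R^1_\om}+b_\om x^{R^2_\om}+\rO(x^{R^3_\om})$ for each $\om\in\Omega$, where $a_\om>0$ and $R^2_\om+1\ge R^1_\om>R^2_\om>R^3_\om\ge R^1_\om-2$.

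\smallskip
\noindent$(\mathbf{A3})$ $\dc$ is irreducible.
\medskip

Under $(\mathbf{A3})$ a QSD charges every state of $\dc$, so its support is unbounded and $\theta_\nu>0$. Both $\Omega_+$ and $\Omega_-$ are non-empty in the theorems below. For a QSD this follows from $(\mathbf{A3})$. For a stationary distribution with unbounded support it follows from \eqref{eq-flux}.

Let $\om_*=\gcd\Omega$, $\om_+=\max\Omega/\om_*$ and $\om_-=\min\Omega/\om_*$, and put
\[
R_\pm=\max_{\om\in\Omega_\pm}R^1_\om,\qquad R=\max\{R_-,R_+\},\qquad r=R_--R_+ .
\]
Let $m(x)=\sum_\om\om q_\om(x)$ and $v(x)=\frac12\sum_\om\om^2q_\om(x)$. The leading coefficients are
\[
\alpha=\lim_{x\to\infty}\frac{m(x)}{x^R},\qquad
\vartheta=\lim_{x\to\infty}\frac{v(x)}{x^R},\qquad
\alpha_\pm=\sum_{\substack{\om\in\Omega_\pm\\R^1_\om=R_\pm}}|\om|a_\om,\qquad
\beta=\sum_{\substack{\om\in\Omega_-\\R^1_\om=R_-}}a_\om .
\]
Thus $\alpha$ equals $-\alpha_-$, $\alpha_+-\alpha_-$ or $\alpha_+$ according as $r>0$, $r=0$ or $r<0$.

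Let $E_\pm$ be the set of all powers $R^i_\om$ with $\om\in\Omega_\pm$. Let $\sigma_1\in(0,1]$ be the smaller of the two gaps between the largest and the second largest element of $E_-$ and of $E_+$. Then
\begin{equation}\label{eq-exp1}
\sum_{\om\in\Omega_-}q_\om(x)=(\beta+\rO(x^{-\sigma_1}))x^{R_-},\qquad
\sum_{\om\in\Omega_-}|\om|q_\om(x)=(\alpha_-+\rO(x^{-\sigma_1}))x^{R_-}.
\end{equation}
If $r=0$, let $R-\sigma_2$ be the third largest element of $E_-\cup E_+$. Then $\sigma_1<\sigma_2\le2$, and there is a constant $\gamma$ such that
\begin{equation}\label{eq-exp2}
m(x)=\alpha x^R+\gamma x^{R-\sigma_1}+\rO(x^{R-\sigma_2}),\qquad v(x)=(\vartheta+\rO(x^{-\sigma_1}))x^R .
\end{equation}
For $\alpha=0$, the bounds of \cite{XHW} are expressed through
\[
\Delta=\begin{cases}-\gamma/(\alpha_+\om_*),&\sigma_1<1,\\ (R\vartheta-\gamma)/(\alpha_+\om_*),&\sigma_1=1,\end{cases}
\qquad\delta=\frac{\Delta}{\om_+-\om_--1}.
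\]

We add three parameters, which turn out to be the exact rates. If $r>0$, let
\[
\la_1=\min_{\om\in\Omega_+}\frac{R-R^1_\om}{\om}.
\]
If $r=0$ and $\alpha<0$, let $\la_2$ be the positive zero of $H(\la)=\sum_{\om\colon R^1_\om=R}a_\om(e^{\la\om}-1)$. This function is strictly convex with $H(0)=0$, $H'(0)=\alpha$ and $H(\infty)=\infty$. So it is negative on $(0,\la_2)$ and positive on $(\la_2,\infty)$. Finally, if $\alpha=0$ and $\sigma_1=1$, let $\kappa=R-\gamma/\vartheta$. We have
\begin{equation}\label{eq-compare}
\frac{r}{\om_+\om_*}\le\la_1\le\frac r{\om_*},\qquad\text{and}\qquad\delta\le\kappa\le\Delta\quad\text{if }\kappa>0 .
\end{equation}
The first pair is immediate from $\om_*\le\om\le\om_+\om_*$ on $\Omega_+$. For the second, note that $\Delta=\kappa\vartheta/(\alpha_+\om_*)$. Since $\alpha_-=\alpha_+$ and $\om_*|\om|\le\om^2\le\om_*|\om_\pm||\om|$ on $\Omega_\pm$, we have $1\le\vartheta/(\alpha_+\om_*)\le(\om_+-\om_-)/2\le\om_+-\om_--1$.

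For $a>0$, the tail classes of \cite{XHW} can be described as follows.
\[
\begin{array}{ll@{\qquad\quad}ll}
\cP^{1+}_a\colon&\liminf\dfrac{-\log T(x)}{x\log x}\ge a,&\cP^{1-}_a\colon&\limsup\dfrac{-\log T(x)}{x\log x}\le a,\\[9pt]
\cP^{2+}_a\colon&-\log T(x)\gtrsim x^a,&\cP^{2-}_a\colon&-\log T(x)\lesssim x^a,\\[4pt]
\cP^{3+}_a\colon&T(x)\lesssim x^{-a},&\cP^{3-}_a\colon&T(x)\gtrsim x^{-a}.
\end{array}
\]
Also, $\cP^{3-}=\bigcup_{a>0}\cP^{3-}_a$. We state the result for QSDs first.

\begin{theorem}\label{th-Q}
Assume $(\mathbf{A1})$--$(\mathbf{A3})$ and $\partial\ne\varnothing$, and let $\nu$ be a QSD. Then $\alpha\le0\le R$. If $R=0$, then $\theta_\nu\le\min\{\beta,|\alpha|\}$, and if $R=r=0$, then $\theta_\nu<|\alpha|$. If $\alpha=0$, then $R\ge\sigma_1$. Moreover:
\begin{enumerate}[label={\rm(\alph*)}]
\item If $r>0$, then $\nu\in\cP^{1-}_{\la_1}$. If also $R>1$, then $-\log T_\nu(x)\sim\la_1x\log x$.
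\item If $r=0$ and $\alpha<0$, then $\nu\in\cP^{2-}_1$. If also $R>1$, then $-\log T_\nu(x)\sim\la_2x$.
\item If $\alpha=0$, then $\nu\in\cP^{2-}_{1-\sigma_1}$ when $\sigma_1<1$, and $\nu\in\cP^{3-}$ when $\sigma_1=1$.
\item If $R=0$, $r>0$ and $\theta_\nu=\beta$, then $\nu\in\cP^{2-}_1$ when $r\le\sigma_1$, and $\nu\in\cP^{1-}_{(r-\sigma_1)/\om_*}$ when $r>\sigma_1$.
\item If $R=1$, then $\nu\in\cP^{3+}_a$ for every $a>0$ with $a|\alpha|\le\theta_\nu$.
\item If $0\le R<1$, then $\nu\in\cP^{2+}_{1-R}$.
\item If $R=0$ and $\theta_\nu=|\alpha|$, then $\nu\in\cP^{1+}_{\sigma_1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th-S}
Assume $(\mathbf{A1})$--$(\mathbf{A2})$ and $\partial=\varnothing$, and let $\pi$ be a stationary distribution with unbounded support. Then $\alpha\le0$. Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item If $r>0$, then $-\log T_\pi(x)\sim\la_1x\log x$.
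\item If $r=0$ and $\alpha<0$, then $-\log T_\pi(x)\sim\la_2x$.
\item If $\alpha=0$, $\sigma_1<1$ and $\Delta>0$, then $-\log T_\pi(x)\sim\dfrac{|\gamma|}{\vartheta}\,\dfrac{x^{1-\sigma_1}}{1-\sigma_1}$.
\item If $\alpha=0$ and $\sigma_1=1$, then $\Delta\ge\kappa>1$ and $T_\pi(x)\asymp x^{1-\kappa}$.
\item If $\alpha=\Delta=0$ and $\sigma_2<1$, then $\pi\in\cP^{2-}_{1-\sigma_2}$.
\item If $\alpha=\Delta=0$ and $\sigma_2\ge1$, then $\pi\in\cP^{3-}$.
\end{enumerate}
In particular, $\alpha=\Delta=0$ implies $\sigma_1<1$.
\end{theorem}

These two theorems give the statements of \cite{XHW} as follows. Items (i)--(vi) of \cite[Theorem 4.3]{XHW} follow from the items of Theorem~\ref{th-S} with the same numbers and \eqref{eq-compare}. The opening assertions of \cite[Theorem 4.1]{XHW} follow from those of Theorem~\ref{th-Q} and $|\alpha|\le\alpha_-$. Its numbered items are obtained according to this table, again using \eqref{eq-compare} and $|\alpha|\le\alpha_-$.
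\[
\begin{array}{l|c|c|c|c|c|c|c}
\text{\cite[Theorem 4.1]{XHW}}&\text{(i), (iv)}&\text{(ii), (iii)}&\text{(v), (vii)}&\text{(vi)}&\text{(viii)}&\text{(ix), (x)}&\text{(xi)}\\ \hline
\text{Theorem \ref{th-Q}}&\text{(a)}&\text{(d)}&\text{(b)}&\text{(c)}&\text{(e)}&\text{(f)}&\text{(g)}
\end{array}
\]
The first two subcases of (vii) assume $R=r=0$ and $\theta_\nu=|\alpha|$, so they never occur. In (xi), the hypothesis $\theta_\nu=\alpha_-$ forces $\theta_\nu=|\alpha|$. The correspondence is subject to four corrections.

\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Item (iv) of \cite[Theorem 4.3]{XHW} asserts $\pi\in\cP^{3+}_{\Delta-1}$ and, if $\delta>1$, $\pi\in\cP^{3-}_{\delta-1}$. The signs must be exchanged, as they are in the proof given there. The exchanged bounds follow from $T_\pi(x)\asymp x^{1-\kappa}$ and \eqref{eq-compare}.
\item In \cite{XHW}, $\sigma_2$ is the smaller of the gaps between the largest and third largest elements of $E_-$ and of $E_+$. This agrees with our definition if $E_-$ and $E_+$ have the same second largest element. Otherwise \eqref{eq-exp2}, and with it items (v) and (vi) of \cite[Theorem 4.3]{XHW}, can fail.
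\item Under the hypotheses of (d), items (ii) and (iii) of \cite[Theorem 4.1]{XHW} assert $\nu\in\cP^{2-}_1$ if $r\le1$ and $\nu\in\cP^{2-}_{r-1}$ if $r>1$. The proof there has $\cP^{1-}_{r-1}$ for the latter class. For $\sigma_1=1$, (d) gives the version in that proof. In general the threshold $1$ must be replaced by $\sigma_1$. For $r>2$ the printed assertion is true and follows from (a).
\item Item (viii) of \cite[Theorem 4.1]{XHW} has the exponent $\theta_\nu/\alpha_+$. It should be $\theta_\nu/\alpha_-$, as in the proof there, and this follows from (e).
\end{enumerate}

The next four examples show that the corrections are necessary. In the first two, a stationary distribution exists by Foster's criterion: the chain is irreducible with bounded rates, and $L(x^2)=2xm(x)+2v(x)\le-1$ for large $x$.

\begin{example}[C1]
Let $q_2(x)=1$ for $x\ge0$ and $q_{-1}(x)=2+12/x$ for $x\ge1$. Then $R=\alpha=0$, $\sigma_1=1$, $\gamma=-12$, $\vartheta=3$ and $\alpha_+=2$. Hence $(\delta,\kappa,\Delta)=(3,4,6)$ and $T_\pi(x)\asymp x^{-3}$. So $\pi$ lies in neither $\cP^{3+}_{\Delta-1}$ nor $\cP^{3-}_{\delta-1}$.
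\end{example}

\begin{example}[C2]
Let $q(0,1)=q(1,0)=q(1,2)=1$, and for $x\ge2$ let
\[
q_1(x)=3-x^{-1/2},\qquad q_{-1}(x)=1+2x^{-1/4},\qquad q_{-2}(x)=1-x^{-1/4}.
\]
The third powers are all $-2$. We have $m(x)=-x^{-1/2}$, $\vartheta=4$, $\sigma_1=1/4$ and $\alpha=\Delta=0$. The definition in \cite{XHW} gives $\sigma_2=2$ and so predicts $\pi\in\cP^{3-}$, whereas ours gives $\sigma_2=1/2$. The proof of Theorem~\ref{th-S}(iii), with $s=1/2$, shows that $-\log T_\pi(x)\sim\sqrt x/2$. Adding $x^{-3/4}$ to $q_1(x)$ leaves this conclusion unchanged and contradicts item (v) in the same way.
\end{example}

\begin{example}[C3]
Fix $s\in[1/2,1]$, let $\partial=\{0\}$, and let $\nu(x)$ be proportional to $(x!)^{-s}$ on $\N$. For $x\ge1$ put
\[
q_1(x)=(x+1)^{-2s},\qquad q_{-1}(x)=\frac{T_\nu(x)+q_1(x-1)\nu(x-1)}{\nu(x)}=1+2x^{-s}+\rO(x^{-2s}).
\]
Then \eqref{eq-flux} holds with $\theta=1$. Taking differences shows that $\nu$ is a left eigenvector, with eigenvalue $-1$, of the bounded rate matrix restricted to $\N$. Hence $\nu$ is a QSD. Here $R=0$, $\beta=\theta_\nu=1$, $r=2s$, $\sigma_1=s$ and $-\log T_\nu(x)\sim sx\log x$. The value $s=1/2$ contradicts item (ii), and $s=1$ contradicts item (iii) as printed. For $1/2<s<1$, even $\nu\in\cP^{1-}_{r-1}$ fails. The bounds (d) and (g) are attained for every $s$.
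\end{example}

\begin{example}[C4]
This chain belongs to a family discussed in \cite[Section 4]{XHW}. Let $\partial=\{0\}$, $q_1(x)=x$, $q_{-1}(1)=4$, and $q_{-1}(x)=3(x+1)$ for $x\ge2$. The distribution $\nu(x)=1/(x(x+1))$ satisfies \eqref{eq-flux} with $\theta=2$. For birth-death processes with certain absorption this characterises QSDs \cite{vD}. We have $T_\nu(x)=1/x$, although $\theta_\nu/\alpha_+=2$. Since $\theta_\nu/|\alpha|=1$, the bound (e) is attained.
\end{example}

\section{Applications}

The exact rates sharpen the conclusions for two models treated in \cite[Section 5]{XHW}.

\subsection{The bursty Schl\"ogl model}
Consider the mass-action network $\varnothing\rightleftharpoons\mathrm S$, $3\mathrm S\to2\mathrm S\to(2+j)\mathrm S$. Here $R=R_-=3$ and $R^1_j=2$, and $R^1_1=0$ if $j>1$. Hence $-\log T_\pi(x)\sim j^{-1}x\log x$. The bounds of \cite{XHW} place the constant between $j^{-1}$ and $1$.

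\subsection{Logistic growth with bursty reproduction}
Let the death rate be quadratic, and let bursts of finitely many sizes occur at linear rates. If $J$ is the largest burst size, then $R=2$ and $\la_1=1/J$. So every QSD satisfies $-\log T_\nu(x)\sim J^{-1}x\log x$.

\section{Proof of Theorem~\ref{th-S}}\label{sec-S}

Until the last part of this section, $\mu$ may be the distribution of either theorem. In both cases its support is unbounded. Every backward jump from $x$ contributes to $D(x)$, and every forward jump from $[x-\om_*,x)$ contributes to $U(x)$. Hence
\begin{equation}\label{eq-DU}
D(x)\gtrsim x^{R_-}\mu(x),\qquad U(x)\gtrsim x^{R_+}\bigl(T(x-\om_*)-T(x)\bigr)\ge x^{R_+}\mu(x-1).
\end{equation}
If $f$ is eventually increasing, all terms of $\Phi_f(x)$ are non-negative and involve only states in $[x-K,x+K]$. So for large $x$,
\begin{equation}\label{eq-Phi}
\nabla f(x+1)\,U(x+1)\le\Phi_f(x)\le Cx^R\bigl(f(x+K)-f(x-K)\bigr)\,\mu([x-K,x+K]).
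\end{equation}
In particular, if $f$ is eventually strictly increasing, then $\Phi_f(x)>0$ at every large point of the support of $\mu$.

\begin{lemma}\label{le-drift}
We have $\alpha\le0$, and hence $R=R_-$. For large $x$,
\begin{equation}\label{eq-sum}
\sum_{y\ge x}\theta\,y^{-R}T(y)\le(|\alpha|+Cx^{-\sigma_1})\,T(x).
\end{equation}
\end{lemma}

\begin{proof}
Choose $f$ with $\nabla f(x)=x^{-R}$. Then $Lf(x)=x^{-R}m(x)+\rO(x^{-1})\to\alpha$, and $\Phi_f(x)\to0$ by \eqref{eq-Phi}. Summing \eqref{eq-id} from $x$ to infinity gives
\[
\Phi_f(x-1)+\sum_{y\ge x}\theta\,y^{-R}T(y)=-\sum_{y\ge x}\mu(y)Lf(y).
\]
The left side is non-negative and $T(x)>0$, so $\alpha\le0$. Now $-Lf(y)\le|\alpha|+Cy^{-\sigma_1}$. This follows from \eqref{eq-exp2} if $r=0$, and from \eqref{eq-exp1}, discarding the forward jumps, if $r>0$.
\end{proof}

\begin{lemma}\label{le-comp}
Let $f$ be positive and strictly increasing for large $x$.
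\begin{enumerate}[label={\rm(\alph*)}]
\item If $Lf\ge0$ for large $x$, then $T(x)\gtrsim x^{-R}/f(x+2K)$.
\item If $Lf\le-\theta f$ for large $x$, then $x^R\,\nabla f(x)\,\mu(x)\lesssim1+\theta f(x)T(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq-id}, $\Phi_f$ is eventually non-decreasing, so $\Phi_f\gtrsim1$. By \eqref{eq-Phi}, $\Phi_f(x+K)\lesssim x^Rf(x+2K)T(x)$.

(b) By \eqref{eq-id}, the sequence $\Phi_f(x)-\theta f(x)T(x+1)$ has increments $\mu(x)(Lf+\theta f)(x)\le0$, so it is bounded above. Therefore \eqref{eq-flux} and \eqref{eq-Phi} give
\[
\nabla f(x)D(x)\le\Phi_f(x-1)+\theta\,\nabla f(x)T(x)\le C+\theta f(x)T(x).
\]
It remains to use $D(x)\gtrsim x^R\mu(x)$.
\end{proof}

\begin{corollary}\label{co-comp}
Let $f=e^{\la h}$, where $\la>0$ and $h(x)$ is $x\log x$ or $x^\rho$ with $0<\rho\le1$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $Lf\ge0$ for large $x$, then $\limsup\,(-\log T(x))/h(x)\le\la$.
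\item If $Lf\le-\theta f$ for large $x$, then $\liminf\,(-\log T(x))/h(x)\ge\la$, provided that either $\theta=0$, or $R>1$ and $h(x)$ is $x\log x$ or $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $h(x+2K)\sim h(x)$ and $\log x=\ro(h(x))$, so (a) follows from Lemma~\ref{le-comp}(a).

For (b), first let $\theta=0$. Since $\nabla f(x)\gtrsim f(x)/x$, Lemma~\ref{le-comp}(b) gives $\mu(x)\lesssim x^{1-R}e^{-\la h(x)}$. Summing, we get $T(x)\lesssim e^{-\la'h(x)}$ for every $0<\la'<\la$. In the other case $\nabla f\gtrsim f$, so $\mu(y)\lesssim y^{-R}(1/f(y)+T(y))$. Summing over $y\ge x$ gives $T(x)\lesssim x^{1-R}(1/f(x)+T(x))$. As $x^{1-R}\to0$, it follows that $T\lesssim1/f$.
\end{proof}

We now insert the test functions into $Lf(x)/f(x)=\sum_\om q_\om(x)\bigl(f(x+\om)/f(x)-1\bigr)$.

\begin{proposition}\label{pr-test}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item If $r>0$, then $\limsup\,(-\log T(x))/(x\log x)\le\la_1$.
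\item If $r=0$ and $\alpha<0$, then $\limsup\,(-\log T(x))/x\le\la_2$.
\item If $\alpha=0$ and $m(x)=\rO(x^{R-s})$ with $0<s\le1$, then $\mu\in\cP^{2-}_{1-s}$ when $s<1$, and $\mu\in\cP^{3-}$ when $s=1$.
\end{enumerate}
If $\theta=0$ or $R>1$, the quotients in {\rm(a)} and {\rm(b)} converge to $\la_1$ and $\la_2$, respectively.
\end{proposition}

\begin{proof}
For (a), take $f(x)=e^{\la x\log x}$. Then $f(x+\om)/f(x)\sim(ex)^{\la\om}$, and so
\[
\frac{Lf(x)}{f(x)}=-(\beta+\ro(1))x^R+\sum_{\om\in\Omega_+}(a_\om e^{\la\om}+\ro(1))\,x^{R^1_\om+\la\om}.
\]
For (b), take $f(x)=e^{\la x}$. Then $Lf(x)/f(x)=(H(\la)+\ro(1))x^R$.

Let $i=1$ in case (a) and $i=2$ in case (b). For $\la>\la_i$, the quotient $Lf/f$ is eventually positive. For $0<\la<\la_i$, it is asymptotic to a negative multiple of $x^R$, and so it is eventually below $-\theta$ if $\theta=0$ or $R>1$. Apply Corollary~\ref{co-comp} and let $\la\to\la_i$. This proves (a), (b) and the last assertion.

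For (c), take $f(x)=\exp(\la x^{1-s}/(1-s))$ if $s<1$, and $f(x)=x^\la$ if $s=1$. Taylor's formula to second order gives
\begin{equation}\label{eq-taylor}
\frac{Lf(x)}{f(x)}=\la x^{-s}m(x)+\bigl((\la^2-\la\mathbf 1_{\{s=1\}})\vartheta+\ro(1)\bigr)x^{R-2s}.
\end{equation}
Since $\vartheta>0$, we can fix $\la$ so large that this is eventually positive. Now apply Lemma~\ref{le-comp}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-S}]
Here $\mu=\pi$ and $\theta=0$. Lemma~\ref{le-drift} gives $\alpha\le0$, and Proposition~\ref{pr-test} gives (i) and (ii).

\smallskip
(iii) We have $m(x)\sim\gamma x^{R-s}$ with $s=\sigma_1<1$ and $\gamma<0$. The right side of \eqref{eq-taylor} becomes $\la(\gamma+\la\vartheta+\ro(1))x^{R-2s}$. It is eventually negative for $\la<|\gamma|/\vartheta$ and eventually positive for $\la>|\gamma|/\vartheta$. Apply Corollary~\ref{co-comp} with $h(x)=x^{1-s}$.

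\smallskip
(iv) Take $f(x)=\int_1^xu^p\,\mathrm du$ with $p=-\gamma/\vartheta=\kappa-R$. By Taylor's formula and \eqref{eq-exp2},
\[
Lf(x)=x^pm(x)+px^{p-1}v(x)+\rO(x^{\kappa-2})=\rO(x^{\kappa-\sigma_2}),
\]
because the terms of order $x^{\kappa-1}$ cancel. Since $R_+=R$, the bounds \eqref{eq-DU} and \eqref{eq-Phi} give
\[
x^\kappa\pi(x)\lesssim\Phi_f(x)\lesssim x^\kappa\pi([x-K,x+K]).
\]
Hence \eqref{eq-id} yields $\Phi_f(x-1)=(1+\rO(x^{-\sigma_2}))\Phi_f(x)$. As $\sigma_2>1$ and $\Phi_f$ is positive at arbitrarily large points, it follows that $\Phi_f\asymp1$. Thus
\[
\pi(x)\lesssim x^{-\kappa}\lesssim\pi([x-K,x+K]).
\]
Summing the second inequality shows that $\kappa>1$ and $T(x)\gtrsim x^{1-\kappa}$. Summing the first gives $T(x)\lesssim x^{1-\kappa}$. Finally, $\Delta\ge\kappa$ by \eqref{eq-compare}.

\smallskip
(v), (vi) By (iv), $\Delta=0$ forces $\sigma_1<1$, and then $\gamma=0$. So $m(x)=\rO(x^{R-\sigma_2})$, and Proposition~\ref{pr-test}(c) applies with $s=\min\{\sigma_2,1\}$.
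\end{proof}

\section{Proof of Theorem~\ref{th-Q}}

Here $\mu=\nu$ and $\theta=\theta_\nu>0$. Lemma~\ref{le-drift} gives $\alpha\le0$. Proposition~\ref{pr-test} gives (a), (b) and, with $s=\sigma_1$, also (c).

Put $S(x)=\sum_{y\ge x}y^{-R}T(y)$, which is finite by \eqref{eq-sum}. Since $T(x)=x^R(S(x)-S(x+1))$, inequality \eqref{eq-sum} says that for large $x$,
\begin{equation}\label{eq-ratio}
0<\frac{S(x+1)}{S(x)}\le1-\frac{\theta x^{-R}}{|\alpha|+Cx^{-\sigma_1}}.
\end{equation}
In particular $\theta x^{-R}<|\alpha|+Cx^{-\sigma_1}$. Letting $x\to\infty$, we see that $R\ge0$, that $R=0$ implies $\theta\le|\alpha|$, and that $\alpha=0$ implies $R\ge\sigma_1$. The upper bounds follow by multiplying the inequalities \eqref{eq-ratio}.

\smallskip
(e) The right side of \eqref{eq-ratio} is at most $1-a/x+\rO(x^{-1-\sigma_1})$. Hence $S(x)\lesssim x^{-a}$, and $T(2x)\le2S(x)$ because $T$ is non-increasing.

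\smallskip
(f) The right side is at most $1-cx^{-R}$ for some $c>0$. Hence $-\log S(x)\gtrsim x^{1-R}$, and $T(x)\le x^RS(x)$.

\smallskip
(g) The right side is $\rO(x^{-\sigma_1})$. Hence $\log T(x)\le\log S(x)\le-\sigma_1x\log x+\rO(x)$.

\smallskip
If $R=r=0$ and $\theta=|\alpha|$, then (b) and (g) contradict each other. So $\theta<|\alpha|$ when $R=r=0$.

It remains to prove that $\theta\le\beta$ when $R=0$, and to prove (d). If $R=0$, then \eqref{eq-flux} and \eqref{eq-exp1} give
\[
U(x)+\theta T(x)=D(x)\le(\beta+Cx^{-\sigma_1})T(x),
\]
so $\theta\le\beta$. If $\theta=\beta$, then $U(x)\lesssim x^{-\sigma_1}T(x)$. Since $R_+=-r$, \eqref{eq-DU} turns this into
\[
T(x-\om_*)\le(1+Cx^{r-\sigma_1})\,T(x).
\]
Iterating gives $-\log T(x)\le\om_*^{-1}\max\{r-\sigma_1,0\}\,x\log x+\rO(x)$, which is (d). \qed

\end{document}
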